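\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\swapnumbers

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\ensuremath{{\mathbb R}}}
\newcommand{\N}{\ensuremath{{\mathbb N}}}

\begin{document}

\title[Weierstrass preparation and positivity]{A short proof that Weierstrass
preparation fails in quasi-analytic Denjoy-Carleman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every Denjoy-Carleman class larger than the analytic one, we exhibit a germ
$t^2+xH(t)$ that has no Weierstrass preparation in any quasi-analytic
Denjoy-Carleman class. This gives an elementary proof of a theorem of
Acquistapace, Broglia, Bronshtein, Nicoara, and Zobin. The argument rests on
the signs of Taylor coefficients.
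\end{abstract}

\maketitle

\tableofcontents
\parindent = 0 pt

\section{Introduction}

Quasi-analytic Denjoy-Carleman germs are determined by their Taylor series,
but their local algebra differs from that of analytic germs. Childress
\cite{childress} showed that Weierstrass division fails for them, and Belotto
da Silva and Kiro \cite{belottokiro} recently found classes whose local rings
are not Noetherian. The failure of Weierstrass preparation is due to
Acquistapace, Broglia, Bronshtein, Nicoara, and Zobin \cite{abbnz}. It occurs
in every dimension $n\geq 2$, and it persists when the factors are allowed to
lie in a wider quasi-analytic class.

\medskip
The proof in \cite{abbnz} builds an auxiliary third class and then, by a
recursive construction, a function $f$ on a half-line that does not extend in
the wider class. The inverse function theorem for Denjoy-Carleman classes then
shows that $f(t^2)-x$ cannot be prepared. One could shorten this route by
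taking $f$ from Thilliez \cite{thillieznonext}, who uses the open mapping
theorem and Runge's theorem, or from Nazarov, Sodin, and Volberg
\cite[\S5.3]{nsv}. It would still pass through both a non-extension theorem and
the inverse function theorem in the class. Parusi\'nski and Rolin
\cite{parusinskirolin} have a different short argument, valid for general
quasi-analytic systems, but it uses preparation in three variables and so does
not reach $n=2$.

\medskip
We give a direct proof of the full theorem of \cite{abbnz}, with a
counterexample that is given by a formula and does not depend on the wider
class.

\begin{Theorem}\label{main}
Let $n\geq 2$, and let the Denjoy-Carleman ring $C^M_{n,0}$, $M=\{m_p\}$,
strictly contain the analytic germs. Put
\begin{equation}\label{H}
H(t)=\sum_{k\geq 1}\frac{c_k}{1+k^2t^2},
\qquad\text{where}\quad c_k=2^{-k}\inf_{p\geq 0}\frac{m_p}{k^p}.
\end{equation}
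Then $g=x_n^2+x_1H(x_n)$ belongs to $C^M_{n,0}$, is regular of order $2$ in
$x_n$, and cannot be prepared in any quasi-analytic Denjoy-Carleman ring
$C^{\widetilde M}_{n,0}$.
\end{Theorem}

The reason is that the constant term of a Weierstrass polynomial for $g$ would
have a divergent Taylor series with non-negative coefficients. This is ruled
out by the following classical fact, of which we include a complete proof.

\begin{Theorem}\label{positive}
Let $f$ be a real-valued germ in a quasi-analytic ring
$C^{\widetilde M}_{1,0}$. If $f^{(p)}(0)\geq 0$ for all $p$, then the Taylor
series of $f$ at $0$ has positive radius of convergence.
\end{Theorem}

The only result on Denjoy-Carleman classes that we quote is the criterion
\eqref{quasi} for quasi-analyticity. No extension problem, auxiliary class, or
functional analysis appears. Neither do the composition and inverse function
theorems for these classes, nor the formal preparation theorem.

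\medskip
Several ingredients come from earlier work. Theorem \ref{positive} was
conjectured by Borel and proved by T\"acklind and by Bang \cite{bang}; see
\cite[\S5.2]{nsv}. Our proof of it is Bang's level-crossing argument, in the
one-sided form of \cite{nsv}, with Bang's fundamental inequality replaced by
one use of the mean value theorem. Positivity is used in \cite[\S5.3]{nsv} to
obstruct extension to all quasi-analytic classes at once, and in
\cite{elkhadiri} to prove Carleman's theorem that the Taylor map is not onto.
Series of simple fractions such as \eqref{H} go back to Borel \cite{borel} and
are also used in \cite{abbnz}. From \cite{abbnz} we take the idea of a germ that
is even in $t$ and linear in $x$, whose preparation inverts a power series. Our
contribution is to choose the germ so that this inversion preserves both
positivity and divergence. The inversion can then remain formal, and Theorem
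\ref{positive} applies to the Weierstrass polynomial itself.

\medskip
Section 2 fixes the definitions. Section 3 treats the function $H$ and the
inverse series. Section 4 deduces Theorem \ref{main} from Theorem
\ref{positive}, and Section 5 proves the latter.

\section{Preliminaries}

{\it Denjoy-Carleman rings}. Every weight sequence $M=\{m_p\}_{p\geq0}$ is
assumed to be non-decreasing, with $m_0=1$, and logarithmically convex, which
means that $m_p/m_{p+1}$ is non-increasing. We write $T_0f$ for the Taylor
series of $f$ at $0$. A power series is called \emph{divergent} if its radius
of convergence is zero.

\begin{Definition}
The ring $C^M_{n,0}$ consists of the smooth complex-valued germs $f$ at
$0\in\R^n$ for which there are $A,B>0$ and a neighborhood of $0$ on which
$$|D^\alpha f|\leq AB^{|\alpha|}\,|\alpha|!\,m_{|\alpha|}
\qquad\text{for all }\alpha\in\N^n.$$
It is \emph{quasi-analytic} if $T_0$ is injective on it.
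\end{Definition}

By the Denjoy-Carleman Theorem (see \cite{thilliez}), a quasi-analytic ring
$C^M_{n,0}$ satisfies
\begin{equation}\label{quasi}
\sum_{p\geq 0}\frac{m_p}{(p+1)\,m_{p+1}}=\infty .
\end{equation}
The sequence $m_p^{1/p}$ is non-decreasing, and if it is bounded, then every
germ in $C^M_{n,0}$ is analytic. The hypothesis of Theorem \ref{main}
therefore gives
\begin{equation}\label{nonanalytic}
\lim_{p\to\infty}m_p^{1/p}=\infty .
\end{equation}

\medskip
{\it Preparation in order two}. Write $x'=(x_1,\dots,x_{n-1})$.

\begin{Definition}
A germ $g$ is \emph{regular of order $2$ in $x_n$} if $g(0,x_n)$ vanishes to
order exactly $2$ at $0$. Such a germ \emph{can be prepared} in
$C^{\widetilde M}_{n,0}$ if
\begin{equation}\label{prep}
g=u\cdot\bigl(x_n^2+b(x')\,x_n+a(x')\bigr)
\end{equation}
for a unit $u\in C^{\widetilde M}_{n,0}$ and germs
$a,b\in C^{\widetilde M}_{n-1,0}$ that vanish at $0$.
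\end{Definition}

\section{Two Divergent Series with Positive Coefficients}

\begin{Lemma}\label{function}
Under \eqref{nonanalytic}, the function $H$ in \eqref{H} is smooth, even, and
positive on $\R$, and $|H^{(p)}|\leq p!\,m_p$ for all $p$. Moreover,
$T_0H=h(-t^2)$, where $h(s)=\sum_{j\geq0}h_js^j$ is divergent and all $h_j>0$.
\end{Lemma}

\begin{proof}
By \eqref{nonanalytic}, $m_p/k^p\to\infty$ as $p\to\infty$, so $c_k>0$. Since
$(1+k^2t^2)^{-1}=\operatorname{Re}\,(1+ikt)^{-1}$, the $p$-th derivative of the
$k$-th term of \eqref{H} is bounded on $\R$ by
$c_k\,p!\,k^p\leq 2^{-k}p!\,m_p$. Hence the series can be differentiated term
by term, and $|H^{(p)}|\leq p!\,m_p$. Expanding each term at $0$ gives
$T_0H=h(-t^2)$ with $h_j=\sum_kc_kk^{2j}$. For every $k$ we have
$h_j\geq c_kk^{2j}$, so the radius of convergence of $h$ is at most $k^{-2}$.
It is therefore zero.
\end{proof}

As $h_0>0$, the formal series $s/h(s)$ has a unique inverse
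$\psi(x)=\sum_{j\geq1}\psi_jx^j$ under composition.

\begin{Lemma}\label{inverse}
The series $\psi$ is divergent and all $\psi_j>0$.
\end{Lemma}

\begin{proof}
The identity $\psi/h(\psi)=x$ reads
$$\psi=x\,(h_0+h_1\psi+h_2\psi^2+\cdots).$$
Thus $\psi_1=h_0$. For $j\geq1$, it expresses $\psi_{j+1}$ as a polynomial in
$\psi_1,\dots,\psi_j$ with non-negative coefficients, one of whose terms is
$h_j\psi_1^{\,j}$. By induction, $\psi_{j+1}\geq h_jh_0^{\,j}>0$. Since $h$
diverges, so does $\psi$.
\end{proof}

\section{Failure of Preparation in Every Quasi-Analytic Class}

\begin{proof}[Proof of Theorem \ref{main}]
The only non-zero derivatives of $x_1H(x_n)$ are $x_1H^{(p)}(x_n)$, of order
$p$, and $H^{(p)}(x_n)$, of order $p+1$. So $g\in C^M_{n,0}$ by Lemma
\ref{function}. Also $g(0,x_n)=x_n^2$, so $g$ is regular of order $2$.

\smallskip
Suppose that \eqref{prep} holds in a quasi-analytic ring
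$C^{\widetilde M}_{n,0}$. Setting $x_2=\dots=x_{n-1}=0$ and writing $(x,t)$ for
$(x_1,x_n)$, we obtain, near the origin,
$$t^2+xH(t)=u(x,t)\,\bigl(t^2+b(x)\,t+a(x)\bigr),$$
with $u$ nowhere zero and $a\in C^{\widetilde M}_{1,0}$. Since $H$ is even, the
left side vanishes at both points $\bigl(-t^2/H(t),\,\pm t\bigr)$. For small
$t$, the polynomial on the right vanishes there too. Adding these two equations
eliminates $b$ and leaves
$$a\bigl(-t^2/H(t)\bigr)=-t^2 .$$
Replacing $a$ by its real part, we may assume that $a$ is real-valued. Now take
Taylor series at $0$ and put $s=-t^2$. This gives
$(T_0a)\bigl(s/h(s)\bigr)=s$, that is, $T_0a=\psi$. By Lemma \ref{inverse},
$T_0a$ is divergent and has non-negative coefficients, contrary to Theorem
\ref{positive}.
\end{proof}

\section{Quasi-Analytic Germs with Non-Negative Derivatives}

\begin{proof}[Proof of Theorem \ref{positive}]
Choose $\delta,A,B>0$ such that $|f^{(p)}|\leq L_p:=AB^pp!\,\widetilde m_p$ on
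$[0,\delta]$ for all $p$. The ratios $L_p/L_{p+1}$ are non-increasing by
logarithmic convexity, and their sum is infinite by \eqref{quasi} applied to
$\widetilde M$.

\medskip
{\bf Step 1.} {\sl Every $f^{(p)}$, $p\geq0$, is non-negative on $[0,\delta]$.}

\smallskip
Suppose not. Then for all large integers $q$, say $q\geq q_0$, the set
$$E_q=\bigl\{x\in[0,\delta]\ :\ f^{(p)}(x)\leq-2^{p-q}L_p
\text{ for some }p\bigr\}$$
is non-empty. Only indices $p\leq q$ can occur here, because
$|f^{(p)}|\leq L_p$. Hence $E_q$ is closed and has a least element $\xi_q$.
Since $0\notin E_{q+1}$ and $E_q\subset E_{q+1}$, we have
$0<\xi_{q+1}\leq\xi_q$. By minimality and continuity,
\begin{equation}\label{lower}
f^{(p)}\geq-2^{p-q}L_p\quad\text{on }[0,\xi_q]\quad
\text{for all }p\geq 0,\ q\geq q_0 .
\end{equation}
Given $q\geq q_0$, pick $p\leq q$ with $f^{(p)}(\xi_q)\leq-2^{p-q}L_p$. Then
$$2^{p-q-1}L_p\ \leq\ f^{(p)}(\xi_{q+1})-f^{(p)}(\xi_q)\ \leq\
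2^{p+1-q}L_{p+1}\,(\xi_q-\xi_{q+1}).$$
The first inequality uses \eqref{lower} for the pair $(p,q+1)$. The second uses
the mean value theorem and \eqref{lower} for the pair $(p+1,q)$. Consequently,
$$\xi_q-\xi_{q+1}\ \geq\ \frac{L_p}{4L_{p+1}}\ \geq\ \frac{L_q}{4L_{q+1}}.$$
Summing over $q\geq q_0$ gives $\delta\geq\infty$, which is absurd.

\medskip
{\bf Step 2.} {\sl The series $T_0f$ converges at $\delta$.}

\smallskip
By Step 1, the Lagrange remainder in Taylor's formula is non-negative, so
$$\sum_{p=0}^{q}\frac{f^{(p)}(0)}{p!}\,\delta^p\leq f(\delta)
\qquad\text{for every }q.$$
A series of non-negative terms with bounded partial sums converges.
\end{proof}

\end{document}
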